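\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Frattini covers and model companions of finite group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\theo}{Th}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
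\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
We determine when the actions of a finite group $G$ on substructures of a given structure have a model companion. If finite sets are coded, we give necessary and sufficient conditions without assuming stability, and we show that the answer depends only on the universal Frattini cover of $G$. We then find all classes of finite groups which occur, for some stable theory, as the class of groups admitting a model companion. As applications, we answer three questions of Hoffmann and Kowalski and a question of Pillay and Polkowska.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relation between finite group actions and \emph{pseudo algebraically closed} (PAC) substructures. The PAC property was carried from fields to strongly minimal theories by Hrushovski \cite{Hr}, and to stable theories by Pillay and Polkowska \cite{PP}. Existentially closed actions of finite groups on fields were described by Sj\"ogren \cite{Sj} and by Hoffmann and Kowalski \cite{HK1}: the field of invariants is PAC and its absolute Galois group is the universal Frattini cover of the acting group. Hoffmann \cite{H1,H2} developed these ideas for stable theories.

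Let $T$ be a complete theory with quantifier elimination and let $G$ be a finite group. We write $G$-$T$ for the model companion of the theory of $G$-actions on models of $T_\forall$, and we call
$$\Sp(T):=\{G\text{ finite}\mid G\text{-}T\text{ exists}\}$$
the \emph{spectrum} of $T$. The main theorem of Hoffmann and Kowalski in \cite[Theorem 3.23]{HK} states that $\Sp(T)$ contains all finite groups if $T$ is stable, codes finite sets (uniformly), eliminates strong types, and the class of PAC structures is elementary. They ask whether the converse holds, and whether the last hypothesis is automatic. Elementarity results of this kind have since been obtained for many fields with operators \cite{Go}, while in general work the elementarity is still assumed (see e.g. \cite{Sch}). We know of no earlier necessary and sufficient condition for the existence of $G$-$T$.

Our first result makes this theorem an equivalence and removes the assumptions on stability and strong types. We say that PAC is \emph{first order at $G$} if it is axiomatizable among the definably closed structures whose absolute Galois group is a Frattini cover of $G$.

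\begin{thmA}[Theorem \ref{thm:pac}, Corollary \ref{cor:pac}]
Assume that $T$ codes finite sets. Then PAC is first order at $G$ if and only if, for each finite set $S$ of sorts, the theory of $G$-actions which are faithful on $S$ has a model companion. If $T$ is stable and has a non-algebraic stationary type over $\emptyset$, then these conditions hold if and only if $G$-$T$ exists.
\end{thmA}

That stability should be unnecessary for the sufficiency was suggested in \cite[Remark 3.25]{HK}. The same remark suggests dropping the coding of finite sets, which turns out to be impossible (Proposition \ref{prop:retract}). The proviso about a stationary type holds in all stable expansions of infinite fields. It is treated as automatic in \cite{HK}, but it is not, and without it \cite[Theorem 3.23]{HK} fails (Proposition \ref{prop:unfaithful}). The next criterion needs no proviso. It is a counterpart for finite groups of the criterion of Baldwin and Shelah \cite{BS} for a single automorphism. Here $\wt G$ is the universal Frattini cover of $G$, and an obstruction is a formula witnessing that a definable set contains no $\wt G$-fixed type.

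\begin{thmB}[Theorem \ref{thm:criterion}]
Assume that $T$ codes finite sets. Then $G$-$T$ exists if and only if obstructions for $\wt G$ can be chosen of bounded complexity in every definable family. In particular, the existence of $G$-$T$ depends only on $T$ and $\wt G$.
\end{thmB}

For stable theories, we describe the dependence on $G$ completely.

\begin{thmC}[Theorems \ref{thm:spectra} and \ref{thm:retracts}]
Let $\Cc$ be a non-empty class of finite groups closed under isomorphism.
\begin{enumerate}
\item $\Cc$ is the spectrum of a stable theory coding finite sets if and only if it is closed under quotients and Frattini extensions.
\item $\Cc$ is the spectrum of a stable theory if and only if it is closed under retracts.
\end{enumerate}
In both cases the theory can be chosen $\omega$-stable.
\end{thmC}

Intermediate spectra occur in nature: the spectrum of $\theo(\Zz,+)^{\eq}$ is the class of perfect groups (Theorem \ref{thm:integers}). We also obtain an $\omega$-stable theory without the finite cover property in which $G$-$T$ exists for every finite $G$ and the theory $TA$ of a generic automorphism exists, but PAC is not first order. This gives negative answers to Questions 3.24, 4.42 and 4.44 of \cite{HK}, and to the question of Pillay and Polkowska recalled in \cite[Section 4.4]{HK}. The converse asked for in \cite{HK} becomes true if the bounds in Theorem B are required to be uniform in $G$ (Proposition \ref{prop:uniform}).

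Section 2 collects the Galois theory that we need. Section 3 contains the proofs of Theorems A and B and the closure properties of spectra. In Section 4 we compute the spectra of particular theories and finish the proof of Theorem C.

\section{Preliminaries}

\subsection{Set-up}
Throughout, $T$ is a complete, possibly many-sorted, $L$-theory \emph{with quantifier elimination}, and $G$ is a finite group. Particular theories are always replaced by their Morleyizations. A \emph{substructure} is a substructure of a model of $T$, and it may have empty sorts. Types, $\dcl$ and $\acl$ are computed in a monster model. As in \cite{HK}, further assumptions are displayed at the start of a statement:
\begin{enumerate}
\item[(FS)] every finite set of finite tuples is coded by a finite tuple;
\item[(ST$+$)] $T$ is stable and each type over an algebraically closed set is stationary.
\end{enumerate}
If $T_0$ is stable, then $T_0^{\eq}$ has both properties, as well as the uniform version (FS$+$) of coding used in \cite{HK}.

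We write $A\preceq_1B$ if $A$ is existentially closed (e.c.) in $B$. Elements of an ultraproduct are written $[a_i]$, and ``almost all'' refers to the ultrafilter. The following is standard; see \cite{ES} for the second part.

\begin{fact}\label{fact:ec}
\begin{enumerate}
\item We have $A\preceq_1B$ if and only if $B$ embeds over $A$ into an ultrapower of $A$.
\item An inductive theory has a model companion if and only if the class of its e.c. models is closed under ultraproducts. The model companion then axiomatizes this class.
\end{enumerate}
\end{fact}

\subsection{Galois groups and PAC structures}
For $F=\dcl(F)$, let $\gal(F)$ be the profinite group of automorphisms of $\acl(F)$ over $F$. A \emph{Galois extension} of $F$ is a $\gal(F)$-invariant definably closed set between $F$ and $\acl(F)$. Homomorphisms of profinite groups are continuous, and actions of profinite groups have open stabilizers. The next lemma is Artin's theorem (compare \cite[Lemma 2.10]{H2}). It gives the usual Galois correspondence.

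\begin{lemma}\label{lem:artin}
(FS) Let a profinite group $P$ act by automorphisms on $D=\dcl(D)$. Then $D$ is a Galois extension of $D^P$, and $P\to\gal(D/D^P)$ is onto.
\end{lemma}

\begin{proof}
The $P$-orbit of a finite tuple is finite and its code lies in $D^P$. So this orbit is the set of all conjugates of the tuple over $D^P$. Hence the extension is Galois and the image of $P$ is dense. The image is also compact.
\end{proof}

\begin{definition}
An extension $F\subseteq F'$ of definably closed sets is \emph{regular} if $F'\cap\acl(F)=F$. A definably closed $F$ is \emph{PAC} if $F\preceq_1F'$ for all its regular extensions $F'$. We say that \emph{PAC is first order} if the PAC structures form an elementary class.
\end{definition}

This definition of PAC is the one in \cite{H2}. Under (FS), regularity means that $\gal(F')\to\gal(F)$ is onto. Under (FS, ST$+$), a definably closed $F$ is PAC exactly when all stationary types over $F$ are finitely satisfiable in $F$, which is the definition in \cite{HK} (see \cite[Remark 2.17]{HK}). By a chain argument, each definably closed set has a regular PAC extension.

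\begin{lemma}\label{lem:ultra}
(FS) Let $F$ be an ultraproduct of definably closed sets $F_i$. Then $F=\dcl(F)$. If $b=[b_i]$ is a finite tuple from $\acl(F)$ and $O_i$ is the set of conjugates of $b_i$ over $F_i$, then the set of conjugates of $b$ over $F$ is the ultraproduct $O$ of the $O_i$.
\end{lemma}

\begin{proof}
By \L o\'s's theorem, $F=\dcl(F)$ and $O$ is finite. Let $c=[c_i]$ be a code of $O$. A single formula witnesses this, so $c_i$ codes $O_i$ for almost all $i$. Then $c_i\in F_i$, so $O$ is $F$-definable. A proper non-empty $F$-definable subset of $O$ would give such an $F_i$-definable subset of $O_i$, which is impossible.
\end{proof}

An epimorphism $\Gamma\to G$ from a profinite group is a \emph{Frattini cover} if no proper closed subgroup of $\Gamma$ maps onto $G$. Equivalently, its kernel lies in the Frattini subgroup $\Phi(\Gamma)$. If $\Gamma$ is finite, we call it a \emph{Frattini extension} of $G$.

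If one epimorphism $\Gamma\to G$ is a Frattini cover, then all are. Indeed, the finite groups $\Gamma/\Phi(\Gamma)$ and $G/\Phi(G)$ are then isomorphic, so every epimorphism $\Gamma\to G$ induces a bijection between them.

\begin{fact}[see {\cite[Chapters 16, 17 and 22]{FJ}}]
\begin{enumerate}
\item The group $G$ has a Frattini cover $\wt G\to G$ with $\wt G$ projective, unique up to isomorphism. The group $\wt G$ is (topologically) finitely generated. By projectivity, homomorphisms from $\wt G$ lift through all epimorphisms of profinite groups.
\item A finitely generated profinite group has finitely many open subgroups of each index, and they are finitely generated.
\end{enumerate}
\end{fact}

\section{Finite group actions}

We first compare an action with its invariants, which gives Theorem A. Then we extend the action to the algebraic closure, at the cost of replacing $G$ by $\wt G$, which gives Theorem B.

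\subsection{Basic facts}
A \emph{$G$-structure} is a substructure with an action of $G$ by automorphisms. The $G$-structures are the models of a universal theory in the language $L_G=L\cup\{\sigma_g\mid g\in G\}$. An action extends uniquely to the definable closure. An e.c. $G$-structure $K$ has no proper $G$-extension inside $\acl(K)$, since an algebraic formula over $K$ cannot gain solutions. In particular $K=\dcl(K)$.

\begin{lemma}\label{lem:extensions}
(FS) Let $K=\dcl(K)$ be a faithful $G$-structure and let $F=K^G$.
\begin{enumerate}
\item The definably closed $G$-extensions of $K$ are the sets $K'=\dcl(KF')$, where $F\subseteq F'=\dcl(F')$ and $\gal(F')\to\gal(K/F)=G$ is onto. Here $F'=(K')^G$.
\item In this situation, $K\preceq_1K'$ as $G$-structures if and only if $F\preceq_1F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $F'$, the restriction $\gal(K'/F')\to G$ is bijective, and this defines an action with invariants $F'$. Given $K'$, put $F'=(K')^G$. Then $\gal(K'/F')=G$ and only the identity fixes $K$ pointwise, so $K'=\dcl(KF')$.

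(2) The left-to-right implication is clear. Conversely, take an embedding $j:F'\to F^{\Uu}$ over $F$ and extend it to an elementary map on $K'$. Its restriction to $K$ belongs to $\gal(K/F)$. After composing with an element of $\gal(K'/F')$, we may assume that $j$ is the identity on $K$. Then $j(K')\subseteq\dcl(KF^{\Uu})\subseteq K^{\Uu}$. The map $j$ commutes with $G$ on $K$ and on $F'$, hence on $K'$.
\end{proof}

Under (ST$+$), the following is a reformulation of \cite[Theorem 3.13]{HK}.

\begin{prop}\label{prop:ec}
(FS) A faithful $G$-structure $K=\dcl(K)$ is e.c. if and only if $F=K^G$ is PAC and $\gal(F)\to G$ is a Frattini cover.
\end{prop}

\begin{proof}
Let $K$ be e.c. Lemma \ref{lem:extensions} applies to all regular extensions of $F$, so $F$ is PAC. It also applies to the fixed set $F'$ of a closed subgroup of $\gal(F)$ mapping onto $G$. In that case $K'\subseteq\acl(K)$, so $K'=K$ and $F'=F$. Thus the cover is Frattini.

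Conversely, let $K'$ and $F'$ be as in Lemma \ref{lem:extensions}. The image of $\gal(F')$ in $\gal(F)$ maps onto $G$, so it equals $\gal(F)$. Hence $F'$ is regular over $F$. We get $F\preceq_1F'$ and $K\preceq_1K'$.
\end{proof}

\subsection{Existence of the model companion}

\begin{definition}
PAC is \emph{first order at $G$} if there is a set $\Sigma$ of $L$-sentences with the following property: whenever $F=\dcl(F)$ and $\gal(F)$ is a Frattini cover of $G$, the structure $F$ is PAC if and only if $F\models\Sigma$.
\end{definition}

With infinitely many sorts, faithfulness need not be a first order condition. So, for a finite set $S$ of sorts, let $T_{G,S}$ be the theory of $G$-structures which are faithful on the union of these sorts. It is inductive, and its e.c. models are the e.c. $G$-structures satisfying it. We count an inconsistent theory as its own model companion.

\begin{theorem}\label{thm:pac}
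(FS) PAC is first order at $G$ if and only if $T_{G,S}$ has a model companion for every finite $S$.
\end{theorem}

\begin{proof}
$(\Rightarrow)$ Let $K$ be an ultraproduct of e.c. models $K_i$ of $T_{G,S}$. It is faithful and definably closed, and $F=K^G$ is the ultraproduct of the $F_i=K_i^G$. By Proposition \ref{prop:ec}, $F\models\Sigma$.

Let $b=[b_i]$ enumerate a finite $\gal(F)$-invariant subset of $\acl(F)$, large enough that $G$ acts faithfully on its intersection with $K$. By Lemma \ref{lem:ultra}, for almost all $i$ the groups $\gal(F)$ and $\gal(F_i)$ induce the same group $\Gamma_b$ of permutations of the coordinates, with the same map $\Gamma_b\to G$. This map is a Frattini cover, because $\gal(F_i)\to G$ is. As $\gal(F)$ is the inverse limit of the $\Gamma_b$, it is a Frattini cover of $G$ too. Hence $F$ is PAC, and $K$ is e.c. by Proposition \ref{prop:ec}.

$(\Leftarrow)$ Let $\mathcal P$ be the class of PAC structures whose absolute Galois group is a Frattini cover of $G$, and let $\Sigma$ be its theory. Suppose that $F=\dcl(F)$ satisfies $\Sigma$ and that $\gal(F)\to G$ is a Frattini cover. Let $K$ be the corresponding Galois extension. Let $b$ enumerate a finite invariant subset of $K$ on which $G$ is faithful, and let $S$ be the set of its sorts.

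The structure $F$ is elementarily equivalent to an ultraproduct of members of $\mathcal P$. By the Keisler--Shelah theorem, we may identify some ultrapower $F^{\Vv}$ with an ultraproduct of structures $F_i\in\mathcal P$, and write $b=[b_i]$. By Lemma \ref{lem:ultra}, for almost all $i$ the set $K_i=\dcl(F_ib_i)$ is Galois over $F_i$ with group $G$, acting on $b_i$ as it does on $b$. Every epimorphism $\gal(F_i)\to G$ is a Frattini cover, so $K_i$ is an e.c. model of $T_{G,S}$. The ultraproduct of the $K_i$ is $\dcl(F^{\Vv}b)=K^{\Vv}$. Therefore $K^{\Vv}$ and $K$ satisfy the model companion, and $F$ is PAC.
\end{proof}

\begin{cor}\label{cor:pac}
(FS) Let $T$ be stable with a non-algebraic stationary type $p$ over $\emptyset$. Then $G$-$T$ exists if and only if PAC is first order at $G$.
\end{cor}

\begin{proof}
Given a $G$-structure $K$, take a Morley sequence $(b_h)_{h\in G}$ of $p$ over $K$. Its type is invariant under automorphisms of $K$ and permutations of the sequence, so $\sigma_g(b_h)=b_{gh}$ extends the action. Thus all e.c. $G$-structures satisfy $T_{G,S_0}$, where $S_0$ is the set of sorts of $p$. For any other $S$, the e.c. models of $T_{G,S}$ are defined among them by one sentence. Now apply Theorem \ref{thm:pac}.
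\end{proof}

\subsection{Actions of the universal Frattini cover}
Let $P$ be a finitely generated projective profinite group. A \emph{$P$-system} is an \emph{algebraically closed} substructure with an action of $P$ by automorphisms. Under (FS), any action of $P$ on a substructure extends to its algebraic closure. Indeed, it extends to the definable closure $D$, and $P\to\gal(D/D^P)$ lifts to $\gal(D^P)$.

A \emph{$P$-tuple of variables} is a tuple $x=(x_k)_{k\in I}$ indexed by a finite $P$-set $I$, with sorts constant on orbits. A tuple $b=(b_k)_{k\in I}$ in a $P$-system is \emph{equivariant} if $gb_k=b_{gk}$ for all $g$ and $k$. Every finite tuple is part of an equivariant one. The group $P$ acts on formulas over a $P$-system $A$ by
$$g\cdot\theta\big((x_k)_k,c\big):=\theta\big((x_{gk})_k,gc\big),$$
and hence on the type space $S_x(A)$. Each formula has a finite orbit.

\begin{definition}
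Let $A$ be a $P$-system.
\begin{enumerate}
\item We call $A$ \emph{full} if every formula over $A$ with an equivariant solution in some $P$-system extending $A$ has an equivariant solution in $A$.
\item For formulas $\varphi(x),\theta(x)$ over $A$, we say that $\theta$ \emph{obstructs} $\varphi$ if
$$\varphi\vdash\Big(\bigvee_{g\in P}g\theta\Big)\wedge\Big(\bigvee_{g\in P}\neg g\theta\Big).$$
If there is such a $\theta$, then $\varphi$ is \emph{obstructed over $A$}.
\end{enumerate}
\end{definition}

By a chain argument, every $P$-system extends to a full one.

\begin{lemma}\label{lem:fixed}
(FS) For a formula $\varphi(x)$ over a $P$-system $A$, the following are equivalent.
\begin{enumerate}
\item $\varphi$ has an equivariant solution in an extension of $A$.
\item $\varphi$ belongs to a $P$-fixed type in $S_x(A)$.
\item $\varphi$ is not obstructed over $A$.
\end{enumerate}
The equivalence of (2) and (3) holds for every profinite group $P$.
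\end{lemma}

\begin{proof}
The type of an equivariant tuple is fixed. Conversely, if $b$ realizes a fixed type, then $gb_k:=b_{gk}$ extends the action to $Ab$ by elementary maps, and it extends further to $\acl(Ab)$. So (1) and (2) are equivalent. Clearly (2) implies (3).

If (2) fails, then by compactness there is a finite $P$-invariant Boolean algebra of $A$-definable sets containing $\varphi$ in which no atom below $\varphi$ is fixed. Consider the orbits of the atoms below $\varphi$, and choose one atom from each. The union of the chosen atoms obstructs $\varphi$.
\end{proof}

We define the \emph{ultraproduct} of $P$-systems $A_i$ as the set $A$ of those elements of the usual ultraproduct which have an open stabilizer. Since open subgroups $N\leqslant P$ are finitely generated, we have
\begin{equation}\label{eq:fixed}
A^N=\prod A_i^N/\Uu,
\end{equation}
and a tuple $[b_i]$ is equivariant if and only if almost all $b_i$ are. The set $A$ is algebraically closed. Indeed, let $[b_i]$ have $m$ conjugates over $A^N$. Then almost all $b_i$ lie in $A_i$ and are fixed by the intersection of the finitely many open subgroups of index at most $m$ in $N$. So $A$ is a $P$-system.

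\begin{prop}\label{prop:full}
(FS) Let $P=\wt G$ and $M=\ker(P\to G)$.
\begin{enumerate}
\item Every e.c. $G$-structure has the form $A^M$ for a $P$-system $A$.
\item A $P$-system $A$ is full if and only if $A^M$ is an e.c. $G$-structure.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $K$ be e.c. and extend the action of $P$ to $A=\acl(K)$. Then $A^M$ is an algebraic $G$-extension of $K$, so it equals $K$.

(2) Let $\rho$ denote the action on $A$ and put $K=A^M$. By Lemma \ref{lem:artin}, $A=\acl(K)$ and $\gal(K)=\rho(M)$.

Suppose that $A$ is full and let $K'\supseteq K$ be a $G$-structure, on which $P$ acts through $G$. Let $P_0$ consist of those $g\in P$ whose actions on $A$ and on $K'$ together form an elementary map. It is a closed subgroup. Given $g\in P$, extend its action on $K'$ to an automorphism $\tau$ of the monster model. Then $\rho(g)^{-1}\tau|_A$ fixes $K$, so $\tau|_A=\rho(gm)$ for some $m\in M$. This means that $gm\in P_0$. Hence $P_0M=P$, and $P_0=P$ by the Frattini property.

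Thus $A\cup K'$ is contained in a $P$-system. A quantifier-free $L_G$-formula over $K$ can be written as $\varphi((\sigma_gu)_{g\in G})$ with $\varphi\in L(K)$. Its solutions correspond to the equivariant solutions of $\varphi((x_g)_{g\in G})$, and these are fixed by $M$. So fullness gives $K\preceq_1K'$.

Now suppose that $K$ is e.c. Let $A'\supseteq A$ be a $P$-system with action $\rho'$, and put $K'=(A')^M$. There is an embedding $j$ of $G$-structures over $K$ from $K'$ to $K^{\Uu}=(A^*)^M$, where $A^*$ is an ultrapower of the $P$-system $A$. Extend it to an $L$-embedding $j:A'\to A^*$. On $A$, the map $j$ acts as an element of $\rho(M)$. After composing with an element of $\rho'(M)$, we may assume that $j$ is the identity on $A$.

The set $j(A')=\acl(j(K'))$ is $P$-invariant, so the action on $A^*$ pulls back to an action $\rho''$ on $A'$. It agrees with $\rho'$ on $A\cup K'$, and $\ker\rho\subseteq\ker\rho''$. As $\gal(K')=\rho'(M)$, we have $\rho''(g)\in\rho'(gM)$ for each $g$. So the closed subgroup $(\rho')^{-1}(\rho''(P))$ maps onto $G$, and therefore equals $P$. Given $g$, choose $h$ with $\rho'(g)=\rho''(h)$. Restriction to $A$ gives $\rho(g)=\rho(h)$, hence $\rho''(h)=\rho''(g)$. Thus $\rho'=\rho''$, that is, $j$ is equivariant. By \L o\'s's theorem, $A$ is full.
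\end{proof}

\begin{theorem}\label{thm:criterion}
(FS) Let $P=\wt G$. The following are equivalent.
\begin{enumerate}
\item The theory $G$-$T$ exists.
\item Ultraproducts of full $P$-systems are full.
\item For each $L$-formula $\varphi(x,y)$ in $P$-tuples of variables, there are a finite set $\Theta$ of $L$-formulas and $k<\omega$ with the following property. If $A$ is a full $P$-system, $a$ is an equivariant tuple in $A$, and $\varphi(x,a)$ is obstructed over $A$, then it is obstructed by some $\theta(x,c)$ with $\theta\in\Theta$, $c$ in $A$ and $|Pc|\leqslant k$.
\end{enumerate}
Under (ST$+$), they are also equivalent to the following local condition.
\begin{enumerate}
\item[(4)] Condition (3) holds with ``$A$ is full'' replaced by ``$A=\acl(a)$''.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) follows from Fact \ref{fact:ec}, Proposition \ref{prop:full} and \eqref{eq:fixed}.

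Fix $\varphi$ and a class of pairs $(A,a)$. We claim that a bound $(\Theta,k)$ exists for this class if and only if the following holds.
\begin{itemize}
\item[$(*)$] If the pairs $(A_i,a_i)$ are in the class and each $\varphi(x,a_i)$ is obstructed over $A_i$, then $\varphi(x,[a_i])$ is obstructed over every ultraproduct of the $A_i$.
\end{itemize}
Given a bound, we may take obstructions $\theta(x,c_i)$ with the same $\theta$ for almost all $i$. One open subgroup fixes all the $c_i$, so $[c_i]$ lies in the ultraproduct and $\theta(x,[c_i])$ is an obstruction. If there is no bound, choose a counterexample for each pair $i=(\Theta,k)$, and an ultrafilter containing all final segments of the directed set of these pairs. An obstruction over the ultraproduct would give obstructions of one fixed complexity for almost all $i$, a contradiction. This proves the claim.

By Lemma \ref{lem:fixed}, a system is full exactly when each formula without an equivariant solution in it is obstructed. So (2) is equivalent to $(*)$ for all $\varphi$ and the class of full systems, hence to (3).

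Under (ST$+$), the unique non-forking extension of a fixed type to a larger $P$-system is fixed. So a formula over $A$ is obstructed over $A$ if and only if it is obstructed over any given extension of $A$. Each system $\acl(a)$ lies in a full one, each full system containing $a$ has the subsystem $\acl(a)$, and ultraproducts preserve inclusions. Therefore $(*)$ holds for the class in (3) if and only if it holds for the class in (4).
\end{proof}

We can now say what must be added to the existence of the theories $G$-$T$ to make PAC first order.

\begin{prop}\label{prop:uniform}
(FS, ST$+$) The following are equivalent.
\begin{enumerate}
\item PAC is first order.
\item Ultraproducts of PAC structures are PAC.
\item For each $\varphi(x,y)$, taken with the trivial action on the variables, there is a bound $(\Theta,k)$ as in Theorem \ref{thm:criterion}(4) which works for all finite groups $G$.
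\end{enumerate}
\end{prop}

\begin{proof}
A stationary type over $F$ extends to a stationary type over any larger set. Hence $F$ is PAC whenever some ultrapower of $F$ is. By the Keisler--Shelah theorem, (1) and (2) are equivalent. Below we use that, by Lemma \ref{lem:fixed}, a formula over $F=\dcl(F)$ lies in no stationary type over $F$ if and only if it is obstructed for the action of $\gal(F)$ on $\acl(F)$.

$(3)\Rightarrow(2)$. Let $F$ be an ultraproduct of PAC structures $F_i$, and let $\varphi(x,[a_i])$ be a formula over $F$ without solutions in $F$. For almost all $i$, the formula $\varphi(x,a_i)$ is obstructed by a formula over a finite Galois extension of $F_i$, with group $G_i$ say. Lift $\wt G_i\to G_i$ to $\gal(F_i)$. Then $\varphi(x,a_i)$ is obstructed over the $\wt G_i$-system $\acl(F_i)$, hence over $\acl(a_i)$. By (3), there are a formula $\theta$ and orbits $O_i$ of bounded size such that, for almost all $i$,
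$$\varphi(x,a_i)\vdash\Big(\bigvee_{c\in O_i}\theta(x,c)\Big)\wedge\Big(\bigvee_{c\in O_i}\neg\theta(x,c)\Big).$$
All elements of the ultraproduct of the $O_i$ have the same type over $F$. So no $F$-invariant global type contains $\varphi(x,[a_i])$, and neither does any stationary type over $F$.

$(2)\Rightarrow(3)$. Suppose there is no bound. Choose counterexamples $(G_i,\acl(a_i))$ and an ultrafilter as in the previous proof. Let $F_i$ be the set of $\wt G_i$-invariants of $\acl(a_i)$, let $F_i'$ be a regular PAC extension of $F_i$, and let $F\subseteq F'$ be the ultraproducts. Tuples from $F_i'$ have stationary types over $F_i$, so $\varphi(x,a_i)$ has no solution in $F_i'$. As $F'$ is PAC, the formula $\varphi(x,[a_i])$ lies in no stationary type over $F'$, hence in none over $F$. It is therefore obstructed for $\gal(F)$. By Lemmas \ref{lem:artin} and \ref{lem:ultra}, this gives obstructions of one fixed complexity for almost all $i$, a contradiction.
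\end{proof}

\subsection{Changing the group}
Recall that $H$ is a \emph{retract} of $G$ if there is a split epimorphism $G\to H$. The trivial group belongs to every spectrum, the model companion being $T$.

\begin{prop}\label{prop:closure}
Let $T$ be stable.
\begin{enumerate}
\item The class $\Sp(T)$ is closed under retracts.
\item (FS) The class $\Sp(T)$ is closed under quotients and Frattini extensions.
\end{enumerate}
\end{prop}

\begin{proof}
We start with an observation on amalgamation. Let a group act on substructures $B,C\supseteq A$, extending one action on $A$, and suppose that $A\preceq_1B$ in $L$. Then $\tp(B/A)$ is finitely satisfiable in $A$, so it has an $A$-invariant global extension and is stationary. Hence, if we place $B$ and $C$ independently over $A$, the two actions together give an action on $B\cup C$ by elementary maps.

(1) Let $G\in\Sp(T)$ and let $r:G\to H$ be a retraction onto a subgroup. Take e.c. $H$-structures $K_i$. Regard them as $G$-structures via $r$ and embed them in e.c. $G$-structures $K_i'$. After restricting the actions to $H$, we have $K_i\preceq_1K_i'$. So the ultraproducts satisfy $K\preceq_1K'$ as $H$-structures, and $K'$ is an e.c. $G$-structure.

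Let $C\supseteq K$ be an $H$-structure. Regard it as a $G$-structure via $r$ and amalgamate it with $K'$ over $K$. A quantifier-free $L_H$-formula over $K$ with a solution in $C$ then has a solution in $K'$, and hence in $K$. So $K$ is e.c.

(2) A Frattini extension of $G$ has the same universal Frattini cover as $G$, so Theorem \ref{thm:criterion} applies. Now let $H$ be a quotient of $G\in\Sp(T)$. The map $\wt G\to H$ lifts to a map $r:\wt G\to\wt H$. It is onto by the Frattini property, and it splits because $\wt H$ is projective.

We repeat the argument of (1). Embed full $\wt H$-systems $A_i$, viewed via $r$, in full $\wt G$-systems $B_i$, and let $A\subseteq B$ be the ultraproducts. A formula over $A$ with an $\wt H$-equivariant solution in $B$ has one in $A$, because this holds for each $i$. In particular $A\preceq_1B$ in $L$. So any $\wt H$-system $C\supseteq A$, viewed via $r$, can be amalgamated with $B$ in a $\wt G$-system. Since $B$ is full, an equivariant solution in $C$ gives a $\wt G$-equivariant solution in $B$, and then an equivariant solution in $A$. Thus $A$ is full.
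\end{proof}

\section{Spectra of particular theories}

\subsection{A general method}
The following lemma lets us compute the spectrum of $T_0^{\eq}$ in the real sorts. Note that the definitions of $P$-systems, their ultraproducts and fullness do not use (FS).

\begin{lemma}\label{lem:real}
Suppose that $T_0$ satisfies (ST$+$) and that any two algebraically closed sets are independent over their intersection. Then each algebraically closed set in $T_0^{\eq}$ is the definable closure of its real part. Moreover, $G\in\Sp(T_0^{\eq})$ if and only if ultraproducts of full $\wt G$-systems of $T_0$ are full.
\end{lemma}

\begin{proof}
Let $e\in\dcl^{\eq}(a)$ with $a$ real, and take $a'\equiv_ea$ independent from $a$ over $e$. The real set $D=\acl(a)\cap\acl(a')$ lies in $\acl^{\eq}(e)$. The tuples $a,a'$ are independent over $D$, so $e\in\acl^{\eq}(D)=\dcl^{\eq}(D)$. This proves the first claim.

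So the systems of the two theories correspond to each other, and the correspondence respects extensions and ultraproducts. It also respects fullness. Indeed, an equivariant imaginary tuple has the form $(f_k(b))_k$ with $b$ real and equivariant and the $f_k$ definable over $\emptyset$. For an equivariant real tuple $x$, the equivariance of $(f_k(x))_k$ is expressed by the finitely many equations $f_{gk}((x_l)_l)=f_k((x_{gl})_l)$, which we can add to a given formula. Now apply Theorem \ref{thm:criterion}.
\end{proof}

\subsection{The group of integers}

\begin{theorem}\label{thm:integers}
Let $T=\theo(\Zz,+)^{\eq}$. Then $G$-$T$ exists if and only if $G$ is perfect. In particular, PAC is not first order in $T$.
\end{theorem}

\begin{proof}
Let $T_0$ be $\theo(\Zz,+)$ with the sorts $\Zz/n\Zz$ added. Every model has a residue map $r$ to $\widehat\Zz$. By Presburger's quantifier elimination, types over the finite sorts are determined by linear equations and residues. The algebraically closed sets are the pure subgroups together with all the finite sorts, and independence is linear independence. So Lemma \ref{lem:real} applies. The Galois group of the finite sorts is $\widehat\Zz^\times$, as one sees in the model $\widehat\Zz$.

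Put $P=\wt G$. A $P$-system is thus a torsion-free abelian group $A$ with an action of $P$, a homomorphism $r:A\to\widehat\Zz$ inducing injections $A/nA\to\Zz/n\Zz$, and a character $\chi:P\to\widehat\Zz^\times$ such that $r(ga)=\chi(g)r(a)$.

Suppose that $G$ maps onto $\Zz/p\Zz$. By projectivity, $P$ maps onto $\Zz_p$. So for $k\geqslant2$ there is a full system $A_k$ whose character has image $1+p^k\Zz_p\leqslant\widehat\Zz^\times$. It has no fixed element with residue $1$ modulo $p$, and the same holds for a non-principal ultraproduct of the $A_k$. But the character of the ultraproduct is trivial, so the non-algebraic type with $r(x)=1$ over it is fixed. Hence the ultraproduct is not full.

Suppose that $G$ is perfect. A homomorphism from $P$ to $\Zz/p\Zz$ factors through $G$, so $\chi$ is always trivial. The group $\ker r$ is a $\mathbb Q$-vector space containing all elements $ga-a$. Averaging over orbits gives $A=A^P\oplus D_A$, where $D_A\subseteq\ker r$ is a sum of non-trivial irreducible rational representations of finite quotients of $P$. Consider the following conditions:
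\begin{enumerate}
\item[(i)] $A^P\to\Zz/n\Zz$ is onto for each $n$;
\item[(ii)] every non-trivial irreducible rational representation of a finite quotient of $P$ occurs in $D_A$.
\end{enumerate}
They assert that certain formulas over the finite sorts have equivariant solutions, and every system has an extension satisfying them. So they hold in full systems and in ultraproducts of full systems.

It remains to see that they imply fullness. Let $A\subseteq A'$. By (i), $A^P$ is a model of $\theo(\Zz,+)$, so $(A')^P$ embeds over $A^P$ into a sufficiently saturated ultrapower of $A^P$, preserving $r$. By (ii), each non-trivial irreducible representation has multiplicity greater than $|A'|$ in such an ultrapower of $A$. Hence $D_{A'}$ embeds there over $D_A$. Together these maps embed $A'$ over $A$ into an ultrapower of $A$, so $A$ is full.

The last claim follows from Corollary \ref{cor:pac}, since the non-algebraic type with $r(x)=0$ is stationary over $\emptyset$.
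\end{proof}

\subsection{Coloured fibres}
We use a family of definable sets in which special members decompose, but not uniformly. This is also the mechanism behind Hrushovski's example of non-definable multiplicity in \cite{Hr2}. Here we prescribe the Galois action on the pieces.

Let $(H_n)_{n<\omega}$ be a sequence of non-trivial finite groups. Let $\Omega_n$ be the disjoint union of the coset spaces of all proper subgroups of $H_n$. We equip it with all $H_n$-invariant relations, so that its automorphism group is $H_n$. A subgroup of $H_n$ fixes a point of $\Omega_n$ if and only if it is proper. The theory $T_0$ has the sorts $\Omega_n$ and two more sorts $B,X$, with
\begin{itemize}
\item distinct constants $b_n\in B$;
\item a map $\pi:X\to B$ all of whose fibres $X_b$ are infinite;
\item for each $n$, a colouring $c_n:X_{b_n}\to\Omega_n$ all of whose fibres are infinite.
\end{itemize}
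A back-and-forth argument gives the following. The algebraically closed sets are the sets closed under $\pi$ which contain all $b_n$ and $\Omega_n$. A sort-preserving bijection between two of them is elementary if and only if it fixes each $b_n$, acts on each $\Omega_n$ by an element of $H_n$, and commutes with $\pi$ and the $c_n$. The same description applies to the reduct to the symbols with $n<m$.

So $T_0$ is $\omega$-stable and satisfies the hypotheses of Lemma \ref{lem:real}. Each of these reducts is interpretable in a pure set with parameters, so $T:=T_0^{\eq}$ does not have the finite cover property.

\begin{prop}\label{prop:colours}
For this theory $T$ the following hold.
\begin{enumerate}
\item $G$-$T$ exists if and only if $H_n$ is a quotient of $\wt G$ for only finitely many $n$.
\item PAC is not first order.
\item If no $H_n$ is cyclic, then the theory of models of $T$ with an automorphism has a model companion $TA$.
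\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $P=\wt G$. A $P$-system of $T_0$ determines homomorphisms $\rho_n:P\to H_n$, and all sequences of homomorphisms occur.

Suppose that infinitely many $\rho_n$ can be chosen onto, and take a full system with this choice. For these $n$, the fibre $X_{b_n}$ has no fixed point. In a suitable ultrapower, $b=[b_n]$ is a fixed point which differs from all the constants, and $X_b$ has no fixed point. Since $X_b$ is not coloured, a fixed point can be added. So the ultrapower is not full.

Suppose now that $H_n$ is not a quotient of $P$ for $n\geqslant n_0$. We claim that $A$ is full if and only if, for each open $N\leqslant P$, each of the following sets has infinitely many points in $A$ with stabilizer exactly $N$:
\begin{enumerate}
\item[(a)] the sort $B$;
\item[(b)] $c_n^{-1}(w)$, for any $n$ and any $N$-fixed $w\in\Omega_n$;
\item[(c)] $X_b$, for any $N$-fixed $b\in B(A)\setminus\{b_n\mid n<n_0\}$.
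\end{enumerate}
These conditions are preserved under ultraproducts, so the claim suffices.

They are necessary, because new orbits of the required kinds can always be added. In (c), if $b=b_n$ with $n\geqslant n_0$, we colour the new orbit with a $P$-fixed point of $\Omega_n$. There is one since $\rho_n$ is not onto.

For sufficiency, let $\varphi(x,a)$ have an equivariant solution $d$ in an extension of $A$. Choose $m\geqslant n_0$ such that $\varphi$ only involves the symbols and sorts with $n<m$. We may assume that $a$ is $P$-invariant, is closed under $\pi$, and contains $b_n$ and $\Omega_n$ for $n<m$. We map the finitely many orbits of $d\cup\pi(d)$ outside $a$ injectively and equivariantly into $A\setminus a$. We first treat the orbits in $B$, using (a). Then we treat the orbits in $X$, using (b) over the points $b_n$ with $n<m$ and (c) elsewhere. The resulting map is elementary over $a$ in the reduct, so the image of $d$ is an equivariant solution in $A$.

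(2) Let $F$ be a regular PAC extension of $\dcl(\emptyset)$. It has no point in any $\Omega_n$, hence none in any $X_{b_n}$. So a non-principal ultrapower of $F$ has no point in $X_b$ for $b=[b_n]$. But $X_b$ is strongly minimal, so its generic type over the ultrapower is stationary. Thus the ultrapower is not PAC.

(3) It is enough to treat $T_0$. Take as axioms the conditions (a)--(c) for actions of $\Zz$ on models, with $n_0=0$ and $N=k\Zz$ for all $k\geqslant1$. An automorphism generates a proper subgroup of each $H_n$, so it fixes a point in each $\Omega_n$. As in (1), the axioms therefore hold in all e.c. models.

Conversely, in an $\aleph_0$-saturated model of the axioms, the conditions also hold for $N=0$, and the points can be chosen outside any finitely many given orbits. The orbit-by-orbit embedding from (1) shows that this model is e.c. An elementary substructure of an e.c. model is e.c., so all models of the axioms are e.c.
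\end{proof}

\begin{theorem}\label{thm:spectra}
For a non-empty class $\Cc$ of finite groups, the following are equivalent.
\begin{enumerate}
\item $\Cc$ is closed under homomorphic images and Frattini extensions.
\item $\Cc=\Sp(T)$ for a stable theory $T$ with (FS).
\item $\Cc=\Sp(T)$ for an $\omega$-stable theory $T$ with elimination of imaginaries and without the finite cover property, in which PAC is not first order.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Proposition \ref{prop:closure}. Assume (1). Let $(H_n)$ list each finite group outside $\Cc$ infinitely often, with one additional term $(\Zz/p\Zz)^2$ for each prime $p$. We apply Proposition \ref{prop:colours}.

If $G\notin\Cc$, then $H_n\cong G$ for infinitely many $n$, so $G\notin\Sp(T)$. Let $G\in\Cc$. Each finite quotient of $\wt G$ is a quotient of a Frattini extension of $G$, so it lies in $\Cc$. An epimorphism $\wt G\to(\Zz/p\Zz)^2$ factors through $G$, so it exists for only finitely many $p$. Hence $G\in\Sp(T)$.
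\end{proof}

Taking only the groups $(\Zz/p\Zz)^2$ answers the questions mentioned in the introduction.

\begin{cor}
There is an $\omega$-stable theory $T$ with elimination of quantifiers and imaginaries and without the finite cover property, such that $TA$ exists and $G$-$T$ exists for every finite $G$, but PAC is not first order in $T$.
\end{cor}

\subsection{Theories which do not code finite sets}
We fix a non-trivial finite group $H$.

\begin{lemma}\label{lem:lift}
If a homomorphism $\rho:G\to H$ is not a split epimorphism, then it lifts through some non-split epimorphism $\alpha:J\to H$ with $J$ finite.
\end{lemma}

\begin{proof}
If $\rho$ is onto, take $\alpha=\rho$. Otherwise $H_0=\rho(G)$ is a proper subgroup. Let $R=I\otimes I$, where $I$ is the augmentation ideal of $\Zz[H]$. Dimension shifting \cite[Chapter VI]{Br} gives $\mathrm H^2(H,R)\cong\widehat{\mathrm H}^0(H,\Zz)=\Zz/|H|\Zz$. If $\xi$ is a generator, then $|H_0|\xi$ is non-zero and restricts to zero on $H_0$. Since $R$ is torsion-free and $|H|$ kills $\mathrm H^2(H,R)$, the map $\mathrm H^2(H,R)\to\mathrm H^2(H,R/|H|R)$ is injective. So the image of $|H_0|\xi$ defines a finite extension of $H$ which is non-split but splits over $H_0$.
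\end{proof}

Let $\alpha:J_\alpha\to H$ range over the non-split epimorphisms from finite groups, up to isomorphism. By the lemma there is at least one, and we fix one, $\beta:J\to H$. Below, torsors are right torsors with the action named by function symbols, and maps between torsors respect the actions. The theory $T^+$ describes
\begin{itemize}
\item an $H$-torsor $E$ and, for each $\alpha$, a $J_\alpha$-torsor $Z_\alpha$ with a map to $E$ over $\alpha$;
\item a set $B$ with distinct constants $b_n$, for $n<\omega$;
\item maps $X\to Y\to B$, where for $b\in B$ the fibre $X_b$ is a $J$-torsor, $Y_b$ is an $H$-torsor, and $X_b\to Y_b$ is a map over $\beta$;
\item isomorphisms $c_n:Y_{b_n}\to E$.
\end{itemize}
By back-and-forth, the definable closure of a set is its closure under all these functions and the $c_n^{-1}$, and isomorphisms between such closed sets are elementary.

Let $T_H$ be the theory induced on the sorts $E,Z_\alpha,B,X$ and $W_\alpha:=Y\times Z_\alpha$. Thus $Y$ is omitted, but it can be recovered from $W_\alpha$ in any substructure containing $Z_\alpha$. Both theories are $\omega$-stable and satisfy (ST$+$), and the generic type of $B$ is stationary over $\emptyset$.

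\begin{prop}\label{prop:retract}
The theory $G$-$T_H$ exists if and only if $H$ is not a retract of $G$. However, PAC is first order in $T_H$.
\end{prop}

\begin{proof}
We first show that $G$-$T^+$ exists for each $G$. Its axioms say that $K$ is a definably closed $G$-structure satisfying the following.
\begin{enumerate}
\item[(i)] $K$ contains $E$, and it contains $Y_b$ for all $b\in B(K)$.
\item[(ii)] $K$ contains $Z_\alpha$ if the action of $G$ on $E$ lifts to $Z_\alpha$. For $b\in B(K)$, it contains $X_b$ if the action of the stabilizer $G_b$ on $Y_b$ lifts to $X_b$.
\item[(iii)] For each $N\leqslant G$ and each action of $N$ by automorphisms on a $J$-torsor, there are infinitely many $b\in B(K)$ with $G_b=N$ such that $X_b\subseteq K$ carries an isomorphic action. The same holds for $H$-torsors and $Y_b$.
\end{enumerate}
An e.c. structure satisfies these, since any missing torsors or orbits can be added. Conversely, by (i) and (ii), an extension of $K$ only adds new orbits in $B$ with torsors above them. By (iii), finitely many such orbits can be moved into $K$, avoiding the parameters of a given formula and the finitely many $b_n$ for which $b_n$ or $c_n$ occurs in it. This preserves the formula, so $K$ is e.c.

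Now let $K$ be a definably closed $G$-structure for $T_H$, and let $K^+$ be its definable closure in $T^+$. Fix $\alpha$. On the structures containing $Z_\alpha$, the map $K\mapsto K^+$ is a bijection between the definably closed $G$-structures of the two theories, and it respects embeddings and ultraproducts. So such a $K$ is e.c. if and only if $K^+$ is.

Every e.c. $K$ contains $E$, since otherwise we could add $E$ with the trivial action. A choice of a point in $E$ then gives a homomorphism $\rho:G\to H$.

Suppose that $H$ is not a retract of $G$. By Lemma \ref{lem:lift}, $\rho$ lifts through some $\alpha(\rho)$. An e.c. $K$ contains $Z_{\alpha(\rho)}$, as otherwise we could add this torsor. There are only finitely many $\rho$, so in an ultraproduct of e.c. structures almost all factors contain the same $Z_\alpha$. Since $G$-$T^+$ exists, the ultraproduct is e.c.

Suppose that $\rho:G\to H$ is a split epimorphism, and take an e.c. $K$ containing $E$ with this action. The map $\rho$ lifts through no non-split epimorphism. So $K$ has no points in any $Z_\alpha$, $W_\alpha$ or $X_{b_n}$. In a non-principal ultrapower $K^*$, the fixed point $b=[b_n]$ differs from all the constants, and $(K^*)^+$ has no points in $X_b$ or $Y_b$. We can therefore add $X_b$ with the trivial action, and $K^*$ is not e.c.

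Finally, a definably closed $F$ is PAC in $T_H$ if and only if $X(F)$ is infinite. This is necessary because the generic type of $X$ is stationary. It is sufficient because a regular extension only adds new points of $B$ and elements above them, with elements of $W_\alpha$ only if $Z_\alpha\subseteq F$. As above, these can be moved to points $b$ with $X_b\subseteq F$, preserving a given formula. The same argument applies if PAC is defined by stationary types.
\end{proof}

\begin{theorem}\label{thm:retracts}
A non-empty class $\Cc$ of finite groups is the spectrum of a stable theory if and only if it is closed under retracts. The theory can be chosen $\omega$-stable with (ST$+$).
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{prop:closure}. Conversely, let $T$ be the disjoint union of the theory of an infinite set and the theories $T_H$, one for each isomorphism type $H\notin\Cc$. A $G$-structure for $T$ is e.c. if and only if all its components are, so $\Sp(T)$ is the intersection of the spectra of the components. For an infinite set the model companion always exists: it says that there are infinitely many orbits of each type. By Proposition \ref{prop:retract}, $\Sp(T)$ consists of the groups with no retract outside $\Cc$. This class is $\Cc$.
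\end{proof}

\subsection{Non-faithful actions and questions}
The proof of \cite[Theorem 3.23]{HK} uses the faithfulness of e.c. actions \cite[Lemma 3.6]{HK}. This in turn rests on the assertion, quoted there from \cite{H1}, that there is a non-algebraic stationary type over every substructure. The next example shows that all three statements need an extra hypothesis, such as the one in Corollary \ref{cor:pac}. The applications to fields and to compact complex manifolds in \cite{HK} are not affected.

\begin{prop}\label{prop:unfaithful}
There is a superstable theory $T=T_0^{\eq}$ in which PAC is first order, but $G$-$T$ does not exist for $G=\Zz/6\Zz$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the disjoint union of the sets $\Lambda_n=\Zz/2^n\Zz$, regarded as one sort. Equip it with a predicate for each $\Lambda_n$, the successor map of each $\Lambda_n$, and the reductions $\pi_n:\bigcup_{m\geqslant n}\Lambda_m\to\Lambda_n$. All maps are extended by the identity. Let $T_0=\theo(\Lambda)$.

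A point outside $\Lambda$ has a \emph{colour} $(\pi_n(x))_n\in\Zz_2$. By back-and-forth, the algebraically closed sets are the supersets of $\Lambda$. A bijection between them is elementary if and only if it translates $\Lambda$ and all colours by one element of $\Zz_2$. So $T_0$ is superstable and Lemma \ref{lem:real} applies.

Put $D_n=\dcl(\Lambda_n)$ in $T$, so that $\gal(D_n)=2^n\Zz_2$. An automorphism with a finite orbit outside $\Lambda$ fixes $\Lambda$ pointwise, as $\Zz_2$ is torsion-free. Hence, if $\gal(F)$ moves $\Lambda$, then $\acl(F)=\acl(\emptyset)$. By the Galois correspondence, we obtain:
\begin{itemize}
\item[$(\dagger)$] a definably closed set not containing $\Lambda$ equals some $D_n$.
\end{itemize}
In particular, $D_n$ has no proper regular extension, so it is PAC.

\smallskip\noindent\emph{The theory $G$-$T$ does not exist.}
Let $G$ act on $D_{n+1}$ through $\gal(D_{n+1}/D_n)=\Zz/2\Zz$. If $K'$ is a definably closed $G$-extension, then $(K')^G=D_n$ by $(\dagger)$. So $\gal(K'/D_n)$ is a quotient of both $G$ and $\Zz_2$, and $K'=D_{n+1}$. Thus $D_{n+1}$ is e.c. and not faithful. On a non-principal ultraproduct of these structures, the action is still not faithful, but it fixes $\Lambda$ pointwise. We can therefore add a free orbit of new points of one colour, and the ultraproduct is not e.c.

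\smallskip\noindent\emph{PAC is first order.}
By Proposition \ref{prop:uniform}, it is enough to show that an ultraproduct $F$ of PAC structures $F_i$ is PAC. By $(\dagger)$, we may assume that $\Lambda\subseteq F$. Let $F'$ be a regular extension of $F$, and suppose that $\varphi(e,d)$ holds, with $e$ in $F'$ and $d=[d_i]$ in $F$.

By Lemma \ref{lem:real}, we can write $d=h(a)$ and $e=f(a,b)$ with $f,h$ definable over $\emptyset$. Here $a=[a_i]$ enumerates a finite $\gal(F)$-invariant real subset of $\acl(F)$, and $b$ enumerates a finite $\gal(F')$-invariant real subset of $\acl(F')\setminus\acl(F)$. Let $\Gamma$ be the group of permutations of the coordinates of $(a,b)$ induced by $\gal(F')$. It preserves the colours in $b$. By regularity and Lemma \ref{lem:ultra}, its restriction to $a$ is the group induced by $\gal(F_i)$ on $a_i$, for almost all $i$. The pair $(a,b)$ satisfies
$$\psi(y,z):\qquad\varphi(f(y,z),h(y))\wedge\bigwedge_{\gamma\in\Gamma}f(\gamma(y,z))=f(y,z).$$
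By compactness and \L o\'s's theorem, there is $m$ such that for almost all $i$ the formula $\psi(a_i,b')$ holds for every tuple $b'$ of distinct points outside $a_i\cup\Lambda_0\cup\dots\cup\Lambda_m$ with $\pi_m(b')=\pi_m(b)$. We will find such a $b'$ for which $f(a_i,b')$ lies in a regular extension of $F_i$. Then $\varphi(x,d_i)$ has a solution in $F_i$, which finishes the proof.

Suppose that $\Lambda\subseteq F_i$ for almost all $i$. Take $b'$ outside $\acl(F_i)$ with the colours of $b$. Each element of $\gal(F_i)$ extends to an automorphism which permutes $(a_i,b')$ by an element of $\Gamma$, and so fixes $f(a_i,b')$. This gives regularity.

Otherwise $F_i=D_{n_i}$ for almost all $i$, and $n=n_i$ tends to infinity along the ultrafilter. The translation $\tau$ by $2^n$ acts on $a_i$ as the restriction of some $\gamma\in\Gamma$, which we can choose of $2$-power order. We realize each cycle of $\gamma$ on $b$, of length $2^j$ say, as a $\tau$-orbit in $\Lambda_{n+j}$ with the required value of $\pi_m$. There are $2^{n-m}$ such orbits, so for large $n$ we can choose them distinct and disjoint from $a_i$. For the resulting $b'$, the tuple $f(a_i,b')$ is fixed by $\tau$, so it lies in $F_i$.
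\end{proof}

Our methods leave the following open.

\begin{question}
Let $T_0$ be strongly minimal, and suppose that $\Sp(T_0^{\eq})$ contains all finite groups. Is PAC first order in $T_0^{\eq}$?
\end{question}

\begin{question}
Which classes are spectra of unstable theories? Under (FS), Theorem \ref{thm:criterion} shows that $G\in\Sp(T)$ if and only if $G/\Phi(G)\in\Sp(T)$. Is this the only restriction, apart from containing the trivial group?
\end{question}

\end{document}
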